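\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{\nat^\nat}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\cov}{\triangleleft}
\newcommand{\vs}{V^{(\mathcal{S})}}
\newcommand{\vh}{V^{(\mathcal{H})}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\czf}{\mathbf{CZF}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\rdc}{\mathbf{RDC}}
\newcommand{\lpo}{\mathbf{LPO}}
\newcommand{\llpo}{\mathbf{LLPO}}
\newcommand{\markov}{\mathbf{MP}}
\newcommand{\church}{\mathbf{CT}_0}
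\newcommand{\hbt}{\mathbf{HBT}}

\title{A Topological Counterexample to the\\ Constructive Hilbert Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that the Hilbert basis theorem has no constructive proof
  when Noetherian rings are defined, following Richman and Seidenberg,
  by a chain condition on finitely generated ideals. We build a
  topological model of $\izf$ with dependent choice and $\lpo$ that
  contains a discrete Noetherian domain $R$ for which $R[X]$ is not
  Noetherian. An effective version of the construction shows that
  Church's thesis and Markov's principle together refute the basis
  theorem.
\end{abstract}

\section{Introduction}

In \cite{richman74} and \cite{seidenberg}, Richman and Seidenberg
develop a constructive theory of Noetherian rings. They call a ring
Noetherian if every ascending sequence of finitely generated ideals
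has two equal consecutive terms. This is classically equivalent to the
usual definition, and it is the one adopted in the textbook of Mines,
Richman and Ruitenburg \cite{mrr}. The Hilbert basis theorem of this
theory has an extra hypothesis: if $R$ is Noetherian and
\emph{coherent}, then so is $R[X]$. Coherence means that finitely
generated ideals are finitely presented, and classically it holds in
every Noetherian ring.

It is pointed out in \cite[Section VIII.1]{mrr} that no constructive
proof is known of the plain statement that $R[X]$ is Noetherian
whenever $R$ is. As far as we know, the question whether there is one
has remained open. The other constructive basis theorems change the
definition:
\begin{enumerate}
\item Tennenbaum \cite{tennenbaum} equips the ring with an operation
  that plays the role of division with remainder.
\item Jacobsson and L\"ofwall \cite{jacobssonlofwall}, Coquand and
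  Persson \cite{coquandpersson} and Perdry \cite{perdry} use inductive
  definitions or well-foundedness.
\item Schuster and Yengui \cite{schusteryengui} use a chain condition
  that is not restricted to finitely generated ideals.
\end{enumerate}
The closest negative result that we know of concerns sets rather than
rings. Bezem, Coquand, Nakata and Parmann \cite{bcnp} use
realizability to separate a notion of finiteness defined by sequences
from its inductive counterpart.

We will answer the question negatively, in two ways. In both, $R$ is
an integral domain with decidable equality, and $R[X]$ contains an
explicit sequence $f_1, f_2, \ldots$ in which no term belongs to the
ideal generated by the earlier ones.

Firstly, we find such a ring in a topological model (theorem
\ref{thm:main}). The model satisfies $\izf$, dependent choice and
every classically true sentence about natural numbers and sequences of
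natural numbers. In it, every ascending sequence of finitely generated
ideals of $R$ is even eventually constant. So the basis theorem stays
unprovable if we assume the limited principle of omniscience and
strengthen the chain condition in this way.

Secondly, we prove from Church's thesis and Markov's principle that
there is a countable Noetherian ring of this kind (theorem
\ref{thm:church}).

The method is taken from the work of Rathjen and Swan on Lifschitz
realizability \cite{rathjenswan}. Their principles $\llpo_n$ assert
that for every sequence there is a number with a certain property. To
make such a principle true, they design a formal topology in which the
possible witnesses for each sequence of the background universe form a
cover. They then show that the topological model has no other
sequences. The chain condition has the same logical form, and we treat
it by the same two steps. Rathjen and Swan carry out the second step
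by a counting argument on finite trees. We use instead a fusion
argument of the kind familiar from forcing, which also gives dependent
choice.

Most of the work goes into finding the covers. We need to enlarge a
ring so that a given ideal becomes finitely generated, without ever
making $f_m$ a combination of $f_1, \ldots, f_{m-1}$. We do this
inside a fixed local ring of dimension two, where we attach a real
number, the norm, to each set of generators for a subring. The $f_m$
behave as required while the norm is below $1/3$, and any one ideal
can be made finitely generated with an arbitrarily small increase in
the norm.

\section{Constructive Set Theory and Noetherian Rings}

Our constructive base theory is $\izf$, for which see \cite{beeson}.
Anything unprovable in $\izf$ is also unprovable in its subtheory
$\czf$. We will refer to the following further axioms.

\begin{definition}
  Let $\phi$ and $\psi$ range over all formulas.
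  \begin{enumerate}
  \item \emph{Relativised dependent choice}, $\rdc$, says that if
    $\psi(a)$ and
    $(\forall x)(\psi(x) \rightarrow (\exists y)(\psi(y) \wedge
    \phi(x,y)))$, then there is a sequence $(x_n)_{n \in \nat}$ with
    $x_0 = a$ such that $\psi(x_n)$ and $\phi(x_n, x_{n+1})$ for all
    $n$.
  \item $\lpo$ says that every $\alpha : \nat \rightarrow 2$ either
    takes the value $1$ or is constantly $0$.
  \item $\markov$ says that every $\alpha : \nat \rightarrow 2$ that
    is not constantly $0$ takes the value $1$.
  \item $\church$ says that if
    $(\forall n \in \nat)(\exists k \in \nat)\,\phi(n,k)$, then there
    is a total computable function $\{e\}$ with $\phi(n, \{e\}(n))$
    for all $n$.
  \end{enumerate}
\end{definition}

We call a formula \emph{analytic} if it is built from equations
between primitive recursive terms, in number and function variables,
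using the connectives and quantifiers over $\nat$ and $\baire$. Thus
$\lpo$, $\markov$ and weak K\"onig's lemma are analytic sentences.

All rings are commutative with $1$. A \emph{discrete domain} is a
nontrivial ring with decidable equality in which a product of nonzero
elements is nonzero. If $R$ is a subring of $B$ and $F$ is a finite
list of elements of $B$, then $FR$ is the set of linear combinations
of $F$ with coefficients in $R$. The \emph{finitely generated} ideals
of $R$ are the sets $FR$ with $F$ a list from $R$.

\begin{definition}
  Let $R$ be a ring.
  \begin{enumerate}
  \item $R$ is \emph{Noetherian} if for every sequence
    $I_0 \subseteq I_1 \subseteq \cdots$ of finitely generated ideals
    there is $n$ with $I_n = I_{n+1}$.
  \item $R$ has the \emph{stabilisation property} if for every
    $x : \nat \rightarrow R$ there is $n$ such that
    $x_k \in (x_0, \ldots, x_n)R$ for all $k$.
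  \item A sequence $(x_m)_{m \geq 1}$ in $R$ is \emph{bad} if
    $x_m \notin (x_1, \ldots, x_{m-1})R$ for every $m \geq 1$.
  \end{enumerate}
  We write $\hbt$ for the statement that $R[X]$ is Noetherian for
  every Noetherian ring $R$.
\end{definition}

Clearly a ring with a bad sequence is not Noetherian.

\begin{proposition}[$\izf + \rdc$]
  \label{prop:stab}
  If $R$ has the stabilisation property, then every ascending sequence
  of finitely generated ideals of $R$ is eventually constant. In
  particular $R$ is Noetherian.
\end{proposition}

\begin{proof}
  By countable choice, pick a nonempty list of generators for each
  ideal $I_k$, and concatenate the lists to get a sequence $x$. Take
  $n$ as in the stabilisation property. Then
  $x_0, \ldots, x_n \in I_n$, so every term of $x$ lies in $I_n$.
  Hence $I_k = I_n$ for all $k \geq n$.
\end{proof}

From now on we work in $\zfc$, except when reasoning inside a model or
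when another theory is named.

\section{Formal Topologies and Their Models}
\label{sec:models}

This section collects standard material. The notation follows
\cite{gambino} and \cite{rathjenswan}. For a subset $U$ of a poset,
$U{\downarrow}$ is the set of elements that lie below some element of
$U$.

\begin{definition}
  \label{def:ft}
  A \emph{formal topology} $\mathcal{S}$ consists of a poset $S$ and a
  relation $P \cov U$, for $P \in S$ and $U \subseteq S$, satisfying
  the following.
  \begin{enumerate}
  \item $P \in U$ implies $P \cov U$.
  \item $P' \leq P$ and $P \cov U$ imply $P' \cov U$.
  \item If $P \cov U$, and $P' \cov W$ for all $P' \in U$, then
    $P \cov W$.
  \item $P \cov U$ and $P \cov W$ imply
    $P \cov U{\downarrow} \cap W{\downarrow}$.
  \end{enumerate}
  We read $P \cov U$ as ``$U$ covers $P$.'' The topology is
  \emph{proper} if $\emptyset$ covers no element.
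\end{definition}

The subsets of $S$ that contain every element they cover form a
complete Heyting algebra. We write $\vs$ for the Heyting valued
universe over this algebra, call its elements \emph{names}, and write
$\val{\phi}$ for the truth value of $\phi$.

\begin{theorem}[Grayson]
  \label{thm:grayson}
  The Heyting valued universe over any complete Heyting algebra is a
  model of $\izf$.
\end{theorem}

\begin{proof}
  This is proved in \cite{grayson}.
\end{proof}

We write $P \Vdash \phi$ for $P \in \val{\phi}$, and
$\vs \models \phi$ if every $P$ forces $\phi$. Assume that
$\mathcal{S}$ is proper. Unfolding the interpretation gives the
following rules, which we will use without comment.
\begin{enumerate}
\item The set $\val{\phi}$ is downwards closed, and $P \cov \val{\phi}$
  implies $P \Vdash \phi$. No $P$ forces $\bot$.
\item $P \Vdash \phi \rightarrow \psi$ if and only if every
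  $P' \leq P$ that forces $\phi$ also forces $\psi$.
\item $P \Vdash (\forall x)\,\phi(x)$ if and only if
  $P \Vdash \phi(x)$ for all names $x$.
\item $P \Vdash (\exists x)\,\phi(x)$ if and only if $P$ is covered by
  the set of $P'$ that force $\phi(x)$ for some name $x$.
\end{enumerate}

Each set $A$ has a canonical name $\hat{A}$, which gives the value $S$
to $\hat{a}$ for each $a \in A$. For quantifiers bounded by $\hat{A}$,
only the names $\hat{a}$ are needed in rules 3 and 4. By induction on
rank, $\val{\hat{a} = \hat{b}}$ is $S$ if $a = b$ and is empty
otherwise. Canonical names also preserve the natural numbers, sets of
finite lists and function application (compare \cite[Section
3.2]{rathjenswan}). It follows that if $B$ is an integral domain, then
$\hat{B}$ is a discrete domain in $\vs$, with polynomial ring
$\widehat{B[X]}$.

\section{Some Subrings of a Local Ring}

Let $K = \mathbb{Q}(h_1, h_2, \ldots)$ be the field of rational
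functions in countably many variables. Let $B$ be the localisation of
$K[s,t]$ at the ideal $(s,t)$, and $\mm$ its maximal ideal. The ring
$B$ is a countable Noetherian local domain of dimension two, with
unique factorisation.

We view $B$ as a subring of $K[[s,t]]$. The \emph{order} $\ord x$ is
the least degree of a monomial in $s, t$ that occurs in $x$, with
$\ord 0 = \infty$. So $\ord xy = \ord x + \ord y$, and $\mm^l$
consists of the elements of order at least $l$.

For $m \geq 1$, let $\partial_m : B \rightarrow B$ be the partial
derivative with respect to $h_m$. It sends $s$ and $t$ to $0$, and so
maps each $\mm^l$ into itself. For each $x \in B$ we have
$\partial_m x = 0$ for all but finitely many $m$.

\subsection{Null Sets and Their Norms}

\begin{definition}
  A set $P \subseteq B$ is \emph{null} if $P \setminus \mm^l$ is
  finite for every $l$. Let $G$ be the null set
  \[
    G := \{ h_m s^m \mid m \geq 1 \} \cup \{ h_m t^m \mid m \geq 1 \}.
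  \]
  For $P \subseteq B$, let $R_P$ be the subring of $B$ generated by
  $G \cup P$.
\end{definition}

We will control $R_P$ by confining its derivatives to certain ideals.
Using derivations to cut out subrings with unusual finiteness
properties is an idea of Ferrand and Raynaud \cite{ferrandraynaud}.
Note that $\partial_m(G) \subseteq (s^m, t^m)B$. The next definition
measures how far $\partial_m(P)$ departs from this.

\begin{definition}
  For $m \geq 1$, $0 \leq w \leq m$ and $g \in B$ with
  $\ord g \leq w$, define the following ideal of $B$.
  \[
    Q_m(g,w) := \{ y \in \mm^{m-w} \mid gy \in (s^{m-w}, t^{m-w})B \}
  \]
  For $P \subseteq B$, let $w_m(P)$ be the least $w$ such that
  $\partial_m(P) \subseteq Q_m(g,w)$ for some $g$ with
  $\ord g \leq w$. It exists because $Q_m(1,m) = B$. The \emph{norm}
  of $P$ is
  \[
    \norm{P} := \sup_{m \geq 1} \frac{w_m(P)}{m}.
  \]
\end{definition}

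Both $w_m$ and the norm are monotone in $P$, and
$\norm{\emptyset} = 0$.

\begin{lemma}
  \label{lem:norm}
  Let $P \subseteq B$.
  \begin{enumerate}
  \item If $\partial_m(P) \subseteq Q_m(g,w)$, then
    $\partial_m(R_P) \subseteq Q_m(g,w)$.
  \item $w_m(P) = w_m(P \setminus \mm^{2m})$.
  \item If $P$ is null and is the union of
    $P_0 \subseteq P_1 \subseteq \cdots$, then
    $\norm{P} = \sup_i \norm{P_i}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For all $g$ and $w$ we have
  $\mm^{2m} \subseteq (s^m, t^m)B \subseteq Q_m(g,w)$.

  For 1, the set of $x$ with $\partial_m x \in Q_m(g,w)$ is a subring
  by the Leibniz rule, and it contains $G$ and $P$. It also always
  contains $\mm^{2m}$, which gives 2.

  For 3, fix $m$. The finite set $P \setminus \mm^{2m}$ is contained
  in some $P_i$, and then $w_m(P) = w_m(P_i)$ by 2.
\end{proof}

\subsection{A Bad Sequence of Polynomials}

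\begin{definition}
  For $m \geq 1$, let $f_m := h_m t^m X^m - h_m s^m$.
\end{definition}

These polynomials lie in $R_P[X]$ for every $P$. Over $B$ they are all
multiples of $f_1$. However, although $f_m$ has only two nonzero
coefficients, the quotient $f_m / f_1$ has $m$ of them, and a set of
small norm cannot supply them all.

\begin{theorem}
  \label{thm:bad}
  If $\norm{P} < 1/3$, then $(f_m)_{m \geq 1}$ is a bad sequence in
  $R_P[X]$.
\end{theorem}

\begin{proof}
  Suppose that $f_m = \sum_{1 \leq i < m} u_i f_i$ with
  $u_i \in R_P[X]$. Let $w := w_m(P)$, so that $3w < m$. By lemma
  \ref{lem:norm} there is $g$ with $\ord g \leq w$ such that
  $\partial_m(R_P) \subseteq Q := Q_m(g,w)$.

  Apply $\partial_m$ to the coefficients on both sides. Since
  $\partial_m f_i = 0$ for $i < m$, we get
  \[
    t^m X^m - s^m = \sum_{1 \leq i < m} (\partial_m u_i)\, f_i .
  \]
  Each $f_i$ has the form $(tX - s) v_i$ with $v_i \in B[X]$.
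  Cancelling $tX - s$ gives
  \[
    \sum_{j = 0}^{m-1} s^{m-1-j} t^j X^j
    = \sum_{1 \leq i < m} (\partial_m u_i)\, v_i .
  \]
  All coefficients on the right lie in $Q$. Hence $Q$ contains every
  monomial in $s,t$ of degree $m - 1$.

  Some monomial $s^a t^b$ with $a + b \leq w$ occurs in $g$. Let
  $y := s^{m-1-w-a}\, t^{w+a}$. The exponent of $s$ is nonnegative
  because $2w < m$, so $y \in Q$, and therefore
  $gy \in (s^{m-w}, t^{m-w})B$. It follows that every monomial
  occurring in $gy$ is divisible by $s^{m-w}$ or by $t^{m-w}$. But
  $s^{m-w-1}\, t^{w+a+b}$ occurs in $gy$, and
  $w + a + b \leq 2w < m - w$. This is a contradiction.
\end{proof}

\subsection{Making an Ideal Finitely Generated}

We next show that all but finitely many generators of an ideal can be
made redundant at a small cost in norm. We first arrange that almost
all of the generators have high order.

\begin{lemma}
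  \label{lem:nullgen}
  If $P$ is null, then every ideal $I$ of $R_P$ is generated by a null
  set.
\end{lemma}

\begin{proof}
  Since $G \cup P$ is null, the image of $R_P$ in $B / \mm^{l+1}$ is a
  finitely generated ring. So by the classical basis theorem its
  ideals are finitely generated. Applying this to the image of
  $I \cap \mm^l$, we get for each $l \geq 0$ a finite set
  $Z_l \subseteq I \cap \mm^l$ with
  \[
    I \cap \mm^l = Z_l R_P + (I \cap \mm^{l+1}).
  \]
  Enumerate $I$ as $x_0, x_1, \ldots$. Using these equations for
  $l < k$, write $x_k$ as the sum of an element of
  $(\bigcup_{l < k} Z_l) R_P$ and an element
  $z_k \in I \cap \mm^k$. The set
  $\bigcup_l Z_l \cup \{ z_k \mid k \in \nat \}$ is null and generates
  $I$.
\end{proof}

The next two lemmas are an explicit case of the Artin--Rees lemma, in
which we also keep track of derivatives.

\begin{lemma}
  \label{lem:split}
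  Let $c \geq 1$. There are maps
  $\lambda, \rho : \mm^{2c} \rightarrow B$ that commute with every
  $\partial_m$ and have the following properties.
  \begin{enumerate}
  \item $y = s^c \lambda(y) + t^c \rho(y)$.
  \item If $d \geq 0$ and $y \in \mm^{d + 2c}$, then
    $\lambda(y) \in \mm^d$ and $\rho(y) \in t^d B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $A$ be the localisation of $K[t]$ at $(t)$. The ring
  $A[s]/(s^c)$ is already local, so it is equal to $B / s^c B$. Hence
  every $y \in B$ can be written uniquely as
  \[
    y = \sum_{i < c} s^i y_i + s^c y', \qquad y_i \in A, \quad y' \in B.
  \]
  Since $\partial_m$ preserves $A$ and kills $s$, uniqueness shows
  that the maps $y \mapsto y_i$ and $y \mapsto y'$ commute with
  $\partial_m$.

  Suppose that $\ord y \geq d + 2c$. No monomial occurs in two of the
  $c + 1$ summands, so each summand has order at least $d + 2c$.
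  Therefore $y' \in \mm^{d + c}$, and each $y_i$ is divisible in $A$
  by $t^{d + c}$. We can take $\lambda(y) := y'$ and
  $\rho(y) := t^{-c} \sum_{i<c} s^i y_i$.
\end{proof}

\begin{lemma}
  \label{lem:cost}
  Let $c, \lambda, \rho$ be as above. Let $a \in B$ be nonzero and put
  $C := \ord a + 2c$. Suppose that $\ord g \leq w$ and $w + C < m$,
  and let $Q' := Q_m(ga, w + C)$. Then,
  \begin{enumerate}
  \item $Q_m(g,w) \subseteq Q'$.
  \item If $y \in B$ and $ay \in Q_m(g,w)$, then $y \in \mm^{2c}$ and
    $\lambda(y), \rho(y) \in Q'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Note that $\ord ga \leq w + C$, so $Q'$ is defined. Part 1 is
  immediate.

  For 2, put $d := m - w - C$. We have
  $\ord y \geq m - w - \ord a = d + 2c$. By lemma \ref{lem:split},
  $\rho(y) \in t^d B \subseteq Q'$ and $\lambda(y) \in \mm^d$.
  Moreover,
  \[
    s^c\, ga\, \lambda(y) \;=\; g \cdot ay - ga\, t^c \rho(y)
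    \;\in\; (s^{m-w}, t^{m-w})B + t^d B
    \;\subseteq\; (s^{d+c}, t^d)B .
  \]
  So for some $u \in B$, the element $t^d$ divides
  $s^c (ga\,\lambda(y) - s^d u)$. By unique factorisation it divides
  $ga\,\lambda(y) - s^d u$. Hence $ga\,\lambda(y) \in (s^d, t^d)B$,
  and $\lambda(y) \in Q'$.
\end{proof}

The point of this lemma is that the cost $C$ depends neither on $m$
nor on the number of elements $y$ to which we apply it.

\begin{theorem}
  \label{thm:extend}
  Let $P$ be null, $I$ an ideal of $R_P$, and $N \geq 1$. There are a
  null set $P' \supseteq P$ and a finite set $F \subseteq I$ such that
  \[
    P' \setminus P \subseteq \mm^N, \qquad
    \norm{P'} \leq \norm{P} + 1/N, \qquad
    I \subseteq F R_{P'} .
  \]
\end{theorem}

\begin{proof}
  We may assume that $I \neq 0$. Since $B$ is Noetherian, there are
  $b_1, \ldots, b_r \in I$ that generate $IB$. Let $a$ be their
  greatest common divisor in $B$, so that $I \subseteq aB$. The primes
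  of height one in $B$ are principal, so the ideal generated by the
  $b_i / a$ lies in no prime other than $\mm$. It therefore contains
  $s^c$ and $t^c$ for some $c \geq 1$. Choose
  $\alpha_i, \beta_i \in B$ with
  \[
    a s^c = \sum_{i=1}^r \alpha_i b_i, \qquad
    a t^c = \sum_{i=1}^r \beta_i b_i .
  \]
  Let $\lambda$, $\rho$ and $C = \ord a + 2c$ be as in lemmas
  \ref{lem:split} and \ref{lem:cost}. Choose $M \geq CN$ so large that
  $\partial_m$ kills $a$ and all the $\alpha_i$ and $\beta_i$ whenever
  $m > M$.

  By lemma \ref{lem:nullgen}, $I$ is generated by a null set $Z$. Put
  \[
    Z' := Z \cap \mm^{2M + C}, \qquad
    F := \{ b_1, \ldots, b_r \} \cup (Z \setminus Z').
  \]
  Then $F$ is finite. For $z \in Z'$ we have $z / a \in \mm^{2M+2c}$,
  so we can define
  \[
    u_i(z) := \alpha_i\, \lambda(z/a) + \beta_i\, \rho(z/a), \qquad
    P' := P \cup \{ u_i(z) \mid z \in Z',\ 1 \leq i \leq r \}.
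  \]
  By lemma \ref{lem:split}, $\ord u_i(z) \geq \ord z - C$. Hence $P'$
  is null and $P' \setminus P \subseteq \mm^{2M} \subseteq \mm^N$. For
  $z \in Z'$ we also have
  \[
    \sum_{i=1}^r u_i(z)\, b_i
    = a s^c \lambda(z/a) + a t^c \rho(z/a) = z .
  \]
  So $Z \subseteq F R_{P'}$, and therefore $I \subseteq F R_{P'}$.

  We now bound the norm. For $m \leq M$ we have $w_m(P') = w_m(P)$ by
  part 2 of lemma \ref{lem:norm}. For $m > M$ we have $C/m \leq 1/N$,
  so it is enough to show that
  \[
    w_m(P') \leq w + C, \qquad \text{where } w := w_m(P).
  \]
  This is trivial if $w + C \geq m$. Otherwise, choose $g$ with
  $\ord g \leq w$ and $\partial_m(R_P) \subseteq Q_m(g,w)$, and let
  $Q' := Q_m(ga, w + C)$. Then $\partial_m(P) \subseteq Q'$ by part 1
  of lemma \ref{lem:cost}.

  Let $z \in Z'$ and $y := \partial_m(z/a)$. Since $\partial_m a = 0$
  and $z \in R_P$, we have $ay = \partial_m z \in Q_m(g,w)$. So
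  $\lambda(y), \rho(y) \in Q'$ by part 2 of lemma \ref{lem:cost}.
  Since $\partial_m$ kills $\alpha_i$ and $\beta_i$ and commutes with
  $\lambda$ and $\rho$,
  \[
    \partial_m u_i(z) = \alpha_i \lambda(y) + \beta_i \rho(y) \in Q'.
  \]
  Thus $\partial_m(P') \subseteq Q'$, which gives
  $w_m(P') \leq w + C$.
\end{proof}

\section{The Topological Model $\vh$}

\subsection{Definition of $\mathcal{H}$}

We think of a null set $P$ of small norm as an approximation from
below to the ring that we are building. We want the extensions
provided by theorem \ref{thm:extend} to cover $P$. What we know about
them is that they can be taken arbitrarily close to $P$, so we make
this the definition of a cover.

\begin{definition}
  Let $S$ be the set of null $P \subseteq B$ with $\norm{P} < 1/3$,
  where $P' \leq P$ means $P' \supseteq P$. For $P, P' \in S$ and
  $N \geq 1$, write $P' \leq_N P$ if
  \[
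    P' \supseteq P, \qquad P' \setminus P \subseteq \mm^N, \qquad
    \norm{P'} \leq \norm{P} + 1/N .
  \]
  We define $P \cov U$ to mean that for every $P_0 \leq P$ and every
  $N \geq 1$ there is $P_1 \in U{\downarrow}$ with $P_1 \leq_N P_0$.
  Let $\mathcal{H} := \langle S, \leq, \cov \rangle$.
\end{definition}

The set $S$ is inhabited, since $\emptyset \in S$. The relation
$\leq_N$ gets stronger as $N$ increases. So in checking that
$P \cov U$ we may assume that $N$ is \emph{large for $P_0$}, by which
we mean $\norm{P_0} + 1/N < 1/3$.

\begin{lemma}
  $\mathcal{H}$ is a proper formal topology.
\end{lemma}

\begin{proof}
  Properness and axiom 2 of definition \ref{def:ft} are immediate. For
  axiom 1, take $P_1 := P_0$.

  For the other two axioms, suppose that $P \cov U$, and let
  $P_0 \leq P$ and $N$ be given. Choose $P_1 \leq_{2N} P_0$ in
  $U{\downarrow}$. Under the hypotheses of either axiom 3 or axiom 4
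  we have $P_1 \cov W$, by axiom 2. So there is $P_2 \leq_{2N} P_1$ in
  $W{\downarrow}$. Then $P_2 \leq_N P_0$ and
  $P_2 \in U{\downarrow} \cap W{\downarrow}$, which proves both
  axioms.
\end{proof}

\subsection{Sequences in $\vh$}

\begin{lemma}
  \label{lem:fusion}
  Let $P_0, P_1, \ldots$ be elements of $S$. Suppose that $N$ is large
  for $P_0$ and that $P_{i+1} \leq_{2^{i+1}N} P_i$ for all $i$. Then
  $P_\omega := \bigcup_i P_i$ belongs to $S$ and
  $P_\omega \leq_N P_0$.
\end{lemma}

\begin{proof}
  For every $i$ we have
  $P_\omega \setminus P_i \subseteq \mm^{2^{i+1}N}$. Hence $P_\omega$
  is null and $P_\omega \setminus P_0 \subseteq \mm^N$. By part 3 of
  lemma \ref{lem:norm},
  \[
    \norm{P_\omega} = \sup_i \norm{P_i}
    \leq \norm{P_0} + \sum_{i \geq 0} \frac{1}{2^{i+1}N}
    = \norm{P_0} + \frac{1}{N} < \frac{1}{3}. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:intersect}
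  Let $U_0, U_1, \ldots$ be downwards closed sets, each of which
  covers $P$. Then $P \cov \bigcap_i U_i$.
\end{lemma}

\begin{proof}
  Let $P_0 \leq P$ and let $N$ be large for $P_0$. Choose successively
  $P_{i+1} \in U_i$ with $P_{i+1} \leq_{2^{i+1}N} P_i$. By lemma
  \ref{lem:fusion} we have $P_\omega \leq_N P_0$, and $P_\omega$
  belongs to every $U_i$.
\end{proof}

We deduce that the model has no new sequences of old elements.

\begin{lemma}
  \label{lem:seqabs}
  Let $A$ be a set and suppose that
  $P \Vdash x : \nat \rightarrow \hat{A}$. Then $P$ is covered by the
  set of $P'$ such that $P' \Vdash x = \hat{\gamma}$ for some
  $\gamma : \nat \rightarrow A$.
\end{lemma}

\begin{proof}
  Let $U_k$ be the set of $P' \leq P$ that force
  $x(\hat{k}) = \hat{a}$ for some $a \in A$. Each $U_k$ is downwards
  closed and covers $P$, so their intersection covers $P$. Given $P'$
  in the intersection, let $\gamma(k)$ be the element $a$ with
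  $P' \Vdash x(\hat{k}) = \hat{a}$. Then $P' \Vdash x = \hat{\gamma}$.
\end{proof}

\begin{corollary}
  \label{cor:analytic}
  An analytic sentence holds in $\vh$ if and only if it is true. In
  particular $\vh \models \lpo + \markov$.
\end{corollary}

\begin{proof}
  We show by induction that an analytic formula whose parameters are
  canonical names has value $S$ if it is true and value $\emptyset$ if
  it is false. This holds for atomic formulas. It is preserved by the
  connectives and the number quantifiers because $\mathcal{H}$ is
  proper.

  Now suppose that $P \Vdash x \in \baire$. By lemma \ref{lem:seqabs},
  $P$ is covered by elements that force $x = \hat{\gamma}$ for some
  $\gamma \in \baire$. So by the induction hypothesis, if
  $\phi(\gamma)$ is true for all $\gamma$ then $P \Vdash \phi(x)$, and
  if $P \Vdash \phi(x)$ then $\phi(\gamma)$ is true for some $\gamma$.
  This deals with true universal and false existential statements. In
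  the other two cases we use the canonical name of a counterexample or
  a witness.
\end{proof}

\begin{lemma}
  \label{lem:rdc}
  $\vh \models \rdc$.
\end{lemma}

\begin{proof}
  Suppose that $P$ forces $\psi(x_0)$ and
  $(\forall x)(\psi(x) \rightarrow (\exists y)(\psi(y) \wedge
  \phi(x,y)))$. Let $P_0 \leq P$ and let $N$ be large for $P_0$.
  Choose successively $P_{i+1} \leq_{2^{i+1}N} P_i$ and names
  $x_{i+1}$, of least possible rank, such that
  \[
    P_{i+1} \Vdash \psi(x_{i+1}) \wedge \phi(x_i, x_{i+1}).
  \]
  Let $x$ be the name that gives the value $S$ to the internal ordered
  pair of $\hat{\imath}$ and $x_i$, for each $i \in \nat$. By lemma
  \ref{lem:fusion} we have $P_\omega \leq_N P_0$, and $P_\omega$
  forces that $x$ is a sequence as required by $\rdc$. So $P$ is
  covered by elements forcing the conclusion of $\rdc$, and hence
  forces it too.
\end{proof}

\subsection{The Chain Condition in $\vh$}

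\begin{definition}
  Let $\dot{R}$ be the name with domain $\{ \hat{b} \mid b \in B \}$
  defined by
  \[
    \dot{R}(\hat{b}) := \{ P \in S \mid P \cov E_b \}, \qquad
    \text{where } E_b := \{ P \in S \mid b \in R_P \}.
  \]
\end{definition}

Thus $\vh \models \dot{R} \subseteq \hat{B}$, and
$P \Vdash \hat{b} \in \dot{R}$ if and only if $P \cov E_b$. Note that
each $E_b$ is downwards closed.

\begin{lemma}
  \label{lem:ring}
  In $\vh$, $\dot{R}$ is a discrete domain and $(f_m)_{m \geq 1}$ is a
  bad sequence in $\dot{R}[X]$.
\end{lemma}

\begin{proof}
  We have $E_b = S$ for $b \in G \cup \{1\}$, and $E_b \cap E_{b'}$ is
  contained in both $E_{b - b'}$ and $E_{bb'}$. So in the model
  $\dot{R}$ is a subring of $\hat{B}$ that contains the coefficients
  of every $f_m$. In particular it is a discrete domain.

  Suppose that some $P$ forces
  $f_m \in (f_1, \ldots, f_{m-1}) \dot{R}[X]$. Then there are
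  $P' \leq P$ and $u_1, \ldots, u_{m-1} \in B[X]$ such that
  $f_m = \sum_i u_i f_i$ and $P' \cov E_b$ for each of the finitely
  many coefficients $b$ of the $u_i$. By axiom 4 and properness, some
  $P'' \in S$ belongs to all of these sets $E_b$. But then
  $u_i \in R_{P''}[X]$ for every $i$, contrary to theorem
  \ref{thm:bad}. So no $P$ forces this membership, which means that
  its negation holds in $\vh$.
\end{proof}

We check the stabilisation property first for sequences from the
background universe, and then use lemma \ref{lem:seqabs} to see that
this is enough.

\begin{lemma}
  \label{lem:oldseq}
  Let $P \in S$ and $\gamma : \nat \rightarrow R_P$. Then
  \[
    P \Vdash (\exists n \in \nat)(\forall k \in \nat)\;
    \hat{\gamma}_k \in (\hat{\gamma}_0, \ldots, \hat{\gamma}_n)\dot{R}.
  \]
\end{lemma}

\begin{proof}
  Let $P_0 \leq P$ and let $N$ be large for $P_0$. Let $I$ be the
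  ideal of $R_{P_0}$ generated by the terms of $\gamma$. Theorem
  \ref{thm:extend} gives $P_1 \in S$ with $P_1 \leq_N P_0$, and a
  finite $F \subseteq I$ with $I \subseteq F R_{P_1}$.

  Choose $n$ such that
  $F \subseteq (\gamma_0, \ldots, \gamma_n) R_{P_0}$. Then every
  $\gamma_k$ is a linear combination of $\gamma_0, \ldots, \gamma_n$
  with coefficients in $R_{P_1}$, and $P_1$ forces these coefficients
  to lie in $\dot{R}$. So $P_1$ forces the displayed formula. We have
  shown that the elements forcing this formula cover $P$.
\end{proof}

\begin{lemma}
  \label{lem:stab}
  In $\vh$, $\dot{R}$ has the stabilisation property.
\end{lemma}

\begin{proof}
  Suppose that $P \Vdash x : \nat \rightarrow \dot{R}$. We need to
  show that $P$ forces the conclusion of the stabilisation property
  for $x$, and it suffices to do so for the members of a cover of $P$.

  By lemma \ref{lem:seqabs} we may therefore assume that
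  $P \Vdash x = \hat{\gamma}$ for some $\gamma : \nat \rightarrow B$.
  Then $P \cov E_{\gamma_k}$ for every $k$. By lemma
  \ref{lem:intersect} we may further assume that $P$ belongs to every
  $E_{\gamma_k}$. This says that $\gamma$ takes its values in $R_P$,
  so lemma \ref{lem:oldseq} applies.
\end{proof}

\section{Applications}

\subsection{Independence of the Basis Theorem}

\begin{theorem}
  \label{thm:main}
  The model $\vh$ satisfies $\izf$, $\rdc$, every true analytic
  sentence, and the following statement. There is a discrete domain
  $R$ such that
  \begin{enumerate}
  \item every ascending sequence of finitely generated ideals of $R$
    is eventually constant, and
  \item $R[X]$ has a bad sequence.
  \end{enumerate}
  In particular $\vh \models \neg \hbt$.
\end{theorem}

\begin{proof}
  The axioms hold by theorem \ref{thm:grayson}, lemma \ref{lem:rdc}
  and corollary \ref{cor:analytic}. Take $R$ to be $\dot{R}$. Lemma
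  \ref{lem:ring} shows that it is a discrete domain satisfying 2. Part
  1 follows from lemma \ref{lem:stab} by applying proposition
  \ref{prop:stab} inside the model.
\end{proof}

\begin{corollary}
  If $\zf$ is consistent, then $\hbt$ is independent of
  $\izf + \rdc + \lpo$. The same holds for its restriction to discrete
  domains.
\end{corollary}

\begin{proof}
  If $\zf$ is consistent then so is $\zfc$. Both statements are then
  unprovable by theorem \ref{thm:main}, and irrefutable because they
  are theorems of $\zfc$.
\end{proof}

\subsection{A Counterexample from Church's Thesis}

Under Church's thesis there are only countably many chains to deal
with, so we can replace the topology by a single computable descending
sequence in $S$. The bookkeeping is that of Post's construction of a
simple set \cite{post}.

We code the elements of $B$ as fractions of polynomials with rational
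coefficients. Equality, the ring operations, the order, the maps
$\partial_m$ and the power series coefficients are then all
computable.

\begin{lemma}
  \label{lem:computable}
  The norm of a finite set $p \subseteq B$ is a rational number that
  can be computed from $p$.
\end{lemma}

\begin{proof}
  If $h_m$ does not occur in $p$, then $w_m(p) = 0$. So it suffices to
  decide, given $w < m$, whether $\partial_m(p) \subseteq Q_m(g,w)$
  for some $g$ of order at most $w$.

  First test whether $\partial_m(p) \subseteq \mm^{m-w}$. The
  remaining condition,
  $g \cdot \partial_m(p) \subseteq (s^{m-w}, t^{m-w})B$, depends only
  on the image of $g$ in the finite dimensional $K$-vector space
  $B / \mm^{2m}$. It is a finite system of homogeneous linear
  equations over the computable field $K$. Compute a basis of its
  solutions, and test whether some member of the basis has order at
  most $w$.
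\end{proof}

\begin{lemma}
  \label{lem:post}
  There is a computably enumerable $P \in S$ with the following
  property. Let $(F_n)_{n \in \nat}$ be a computable sequence of
  finite lists from $R_P$ such that $F_n \subseteq F_{n+1} R_P$ for
  all $n$. Then $F_{n+1} \subseteq F_n R_P$ for some $n$.
\end{lemma}

\begin{proof}
  Put $\eta_e := 2^{-e-3}$. A \emph{request} is a tuple $(e,n,r,q)$,
  where $e, n \in \nat$ and $r, q$ are finite subsets of $B$, such
  that
  \begin{enumerate}
  \item $q \subseteq \mm^e$, and
  \item $\{e\}(n)$ and $\{e\}(n+1)$ are defined and code lists $F$ and
    $F'$ from $B$ with $F' \subseteq F R_{r \cup q}$.
  \end{enumerate}
  The set of requests is computably enumerable. Fix a computable list
  of them in which each occurs infinitely often.

  We define finite sets
  $\emptyset = p_0 \subseteq p_1 \subseteq \cdots$. At stage $i$, let
  $(e,n,r,q)$ be the $i$th request. Suppose that $e$ has not been
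  served at an earlier stage, that $r \subseteq p_i$, and that
  \[
    \norm{p_i \cup q} \leq \norm{p_i} + \eta_e .
  \]
  Then we set $p_{i+1} := p_i \cup q$ and say that $e$ is
  \emph{served}. Otherwise we set $p_{i+1} := p_i$.

  By lemma \ref{lem:computable}, $P := \bigcup_i p_i$ is computably
  enumerable. Each $e$ is served at most once, and then contributes
  finitely many elements of $\mm^e$. So $P$ is null, and lemma
  \ref{lem:norm} gives
  $\norm{P} = \sup_i \norm{p_i} \leq \sum_e \eta_e = 1/4$. Hence
  $P \in S$.

  Now let $e$ be an index for a sequence $(F_n)$ as in the statement.
  It is enough to show that $e$ is served. Apply theorem
  \ref{thm:extend} to $P$ and the ideal $I := \bigcup_n F_n R_P$, with
  $N \geq \max(e, 2/\eta_e)$, to get $P'$ and $F$. Choose $n$ with
  $F \subseteq F_n R_P$. Then $F_{n+1} \subseteq F_n R_{P'}$. This
  inclusion uses only finitely many elements of $P'$, so there are
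  finite sets $r \subseteq P$ and $q \subseteq P' \setminus P$ such
  that $(e,n,r,q)$ is a request.

  For all sufficiently large $i$ we have $r \subseteq p_i$ and
  $\norm{P} \leq \norm{p_i} + \eta_e / 2$, and therefore
  \[
    \norm{p_i \cup q} \leq \norm{P'} \leq \norm{P} + \eta_e/2
    \leq \norm{p_i} + \eta_e .
  \]
  The request occurs at some such stage $i$, so $e$ is served then or
  earlier.
\end{proof}

To transfer this to $\izf$ we use Friedman's theorem that if $\zf$
proves an arithmetical sentence, then $\izf$ proves its negative
translation (\cite{friedman}; see also \cite[Chapter VIII]{beeson}).
The theorem applies equally to $\zfc$, which has the same arithmetical
theorems as $\zf$.

\begin{theorem}[$\izf + \markov + \church$]
  \label{thm:church}
  There is a countable discrete Noetherian domain $R$ such that $R[X]$
  has a bad sequence. In particular $\hbt$ is false.
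\end{theorem}

\begin{proof}
  The algorithm in lemma \ref{lem:post} provides a $\Sigma^0_1$
  formula defining $R_P$. Let $R$ be the subset of the discrete domain
  $B$ defined by this formula. By theorem \ref{thm:bad} and lemma
  \ref{lem:post}, $\zfc$ proves the following arithmetical sentences.
  \begin{enumerate}
  \item $R$ is a subring of $B$ containing $G$.
  \item $(f_m)_{m \geq 1}$ is a bad sequence in $R[X]$.
  \item For all $e$, if $\{e\}$ is total and codes a sequence of lists
    $F_n$ from $R$ with $F_n \subseteq F_{n+1}R$ for all $n$, then
    $F_{n+1} \subseteq F_n R$ for some $n$.
  \end{enumerate}
  Each of them is built from $\Sigma^0_1$ formulas using only
  $\wedge$, $\rightarrow$, $\neg$ and $\forall$. Under $\markov$, a
  $\Sigma^0_1$ formula is equivalent to its negative translation, and
  hence so is each of the three sentences. By Friedman's theorem they
  are provable in $\izf + \markov$.

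  We now argue in $\izf + \markov + \church$. The set $R$ is inhabited
  and $\Sigma^0_1$, so it is countable. It remains to show that it is
  Noetherian. Let $I_0 \subseteq I_1 \subseteq \cdots$ be finitely
  generated ideals of $R$. For every $n$ there is a number coding a
  list of generators of $I_n$. By $\church$ there is $e$ such that
  $\{e\}(n)$ is such a number for every $n$. Then 3 gives $n$ with
  $I_n = I_{n+1}$.
\end{proof}

In particular, $\hbt$ is false in McCarty's realizability model, which
satisfies $\izf + \markov + \church$ \cite{mccarty}.

\section{Connections to Other Chain Conditions}

\subsection{The Ascending Tree Condition}

In order to avoid countable choice, Richman \cite{richman03} replaces
sequences of finitely generated ideals by ascending families indexed
by an inhabited tree in which every node has a successor. His
\emph{ascending tree condition} asks for nodes $x < y$ with
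$I_x = I_y$. Under dependent choice every Noetherian ring satisfies
this condition, since we can follow a branch of the tree. The
condition clearly fails in any ring with a bad sequence. So theorem
\ref{thm:main} also shows that one cannot prove that the ascending
tree condition passes from $R$ to $R[X]$.

\subsection{Inductive Definitions}

Call a finite list from a ring \emph{good} if one of its terms lies in
the ideal generated by the earlier terms. Consider the least set of
lists that contains the good lists, and that contains a list whenever
it contains all extensions of that list by one term. The ring is
\emph{inductively Noetherian} if the empty list belongs to this set.
By induction on the definition, such a ring has no bad sequence.

Coquand and Persson \cite{coquandpersson} prove constructively that if
$R$ is inductively Noetherian, then so is $R[X]$. It follows that the
ring of theorem \ref{thm:main} is not inductively Noetherian. Thus the
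inductive definition does not follow from the stabilisation property,
even for discrete domains and even in the presence of $\rdc$ and
$\lpo$.

\end{document}
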